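\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\CL}{\mathcal L}
\newcommand{\CK}{\mathcal K}
\newcommand{\CM}{\mathcal M}
\newcommand{\uce}{\mathfrak{uce}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\rd}{\mathrm d}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\br}{br}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
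\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Presentations of twisted multiloop Kac-Moody algebras]{Twisted multiloop Kac-Moody algebras: central extensions, Moody-Rao-Yokonuma presentations and finite presentability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\fg$ be the Kac-Moody algebra of an arbitrary indecomposable generalized Cartan matrix. We realize by Galois descent the universal central extension of every twisted multiloop algebra of $\fg$, and give it a Moody-Rao-Yokonuma presentation whenever the twist is by diagram automorphisms. Relations of bounded length suffice if and only if $\fg$ is of finite or affine type. For arbitrary twists, the same condition is equivalent to finite presentability of the universal central extension.
\end{abstract}
\maketitle

\section{Introduction}

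Let $\fg$ be the Kac-Moody algebra (without derivations) of an indecomposable generalized Cartan matrix $A$. For $A$ of untwisted affine type, Moody, Rao and Yokonuma \cite{MRY} presented the universal central extension $\wh\fg$ of $\C[t^{\pm1}]\ot\fg$ in terms of the currents of the Chevalley generators. Chen, Jing, Kong and Tan \cite{CJKT1} treated any affine $A$ together with a diagram automorphism $\mu$. They proved that the universal central extension of the $\mu$-twisted loop algebra is a fixed point subalgebra $\wh\fg[\mu]$ of $\wh\fg$, and they found a Moody-Rao-Yokonuma (MRY) presentation of $\wh\fg[\mu]$ for non-transitive $\mu$. These algebras are important because of their role in the classification of extended affine Lie algebras of nullity $2$ (\cite{ABP}).

The same authors later obtained Drinfeld type presentations for all diagram automorphisms in finite and affine type, still in one loop variable (\cite{CJKT2}). In indefinite type the Drinfeld type relations define the classical limit of the quantum affinization. As noted in \cite{CJKT3}, the kernel of the map from this limit to the loop algebra was unknown even for $\mu=\mathrm{id}$.

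All these presentations are infinite. Finite ones are known for simply-laced elliptic Lie algebras (\cite{SY}) and for universal coverings of Lie tori of types other than $A$, $C$, $BC$ (\cite{AYY}); see \cite{ZZ,Z} for $\mathfrak{sl}_n$ over a ring. These results depend on a root grading, which a multiloop algebra need not have.

Here we allow any $A$, any number of loop variables and any commuting automorphisms of finite order. More generally, we study $\CL=(S\ot\fg)^\Gamma$, where $S$ is a commutative Galois extension with finite group $\Gamma$. We prove the following.
\begin{enumerate}
\item The universal central extension of $\CL$ is $\wh\fg[\Gamma]=\uce(S\ot\fg)^\Gamma$. In fact $\uce$ commutes with Galois descent for all perfect Lie algebras (Theorem \ref{main1}).
\item If $\Gamma$ acts by diagram automorphisms, then $\wh\fg[\Gamma]$ has an explicit MRY presentation. No symmetrizability, linking or non-transitivity condition is needed (Theorem \ref{main2}).
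\item A perfect Lie algebra that is a finite module over a finitely generated commutative algebra has a finitely presented universal central extension (Theorem \ref{main3}).
\item For $S$ finitely generated and infinite dimensional, $\wh\fg[\Gamma]$ is finitely presented exactly when $A$ is of finite or affine type. In indefinite type, no family of MRY or Drinfeld type relations of bounded length defines even a central extension of $\CL$ (Theorem \ref{main4}).
\end{enumerate}

For forms of finite dimensional simple Lie algebras, descent of central extensions was studied in \cite{PPS,Su}, and (1) was known for their multiloop algebras. Neher and Savage \cite{NS} raised the corresponding problem for perfect equivariant map algebras. Theorem \ref{main1} solves it for free actions, and Remark \ref{rem:nonfree} shows that freeness cannot be dropped.

Several ideas in the proofs come from earlier work. The locality of $2$-cocycles on perfect algebras of sections is the basis of \cite{JW}; see also \cite{NW} for current algebras. Locality of currents is the tool of \cite{CJKT2}, and we use a version of Dong's lemma (see \cite{K3}). We also use Kac's local Lie algebras \cite{K1} and the Weyl group argument of \cite{MRY,CJKT1}. The induction in Section \ref{sec:fp} is in the spirit of \cite{BS}.

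Section 2 contains preliminaries. The four theorems are stated in Section 3 and proved in Sections 4--7.

Vector spaces, tensor products, presentations and central extensions are over $\C$, and $\N=\{0,1,2,\dots\}$. We abbreviate $[x_1,[x_2,\dots,[x_{k-1},x_k]\dots]]$ to $[x_1,\dots,x_k]$.

\section{Kac-Moody algebras and Galois extensions}

\subsection{Kac-Moody algebras}
Fix an indecomposable generalized Cartan matrix (GCM) $A=(a_{ij})_{i,j\in I}$ with $I$ finite. Let $\fg$ be generated by $\al_i^\vee,e_i^\pm$ $(i\in I)$ subject to
\[
[\al_i^\vee,\al_j^\vee]=0,\quad [\al_i^\vee,e_j^\pm]=\pm a_{ij}e_j^\pm,\quad [e_i^+,e_j^-]=\delta_{ij}\al_i^\vee
\]
and the Serre relations $(\ad e_i^\pm)^{1-a_{ij}}e_j^\pm=0$ $(i\neq j)$. Then $\fg=\fn^-\oplus\bigoplus_i\C\al_i^\vee\oplus\fn^+$, and $\fn^\pm$ is presented by the $e_i^\pm$ and the Serre relations. The algebra $\fg$ is perfect. It is graded by $Q=\bigoplus_i\Z\al_i$, where $\al_j(\al_i^\vee)=a_{ij}$, and hence $\Z$-graded by height. Put $Q_+=\sum_i\N\al_i$. Let
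\[
d_0=\max\big(\{2\}\cup\{2-a_{ij}\mid i\ne j\}\big),
\]
so that every Serre relation has length at most $d_0$.

For affine $A$, let $\delta$ be the minimal positive imaginary root. By \cite[Theorem 4.3]{K2}, the following hold for $0\ne\beta\in Q_+$.
\begin{itemize}
\item[(K1)] If $A$ is of finite or affine type and $\beta(\al_i^\vee)\le0$ for all $i$, then $A$ is affine and $\beta\in\Z\delta$.
\item[(K2)] If $A$ is of indefinite type, then $\beta(\al_i^\vee)<0$ for some $i$.
\end{itemize}

\begin{lem}\label{lem:dominate}
If $A$ is of indefinite type, there is an affine GCM $A'=(a'_{ij})_{i,j\in I'}$ with $I'\subset I$ and $|a'_{ij}|\le|a_{ij}|$ for $i,j\in I'$.
\end{lem}
\begin{proof}
If some $a_{ij}a_{ji}\ge4$ with $i\ne j$, take $A_1^{(1)}$ or $A_2^{(2)}$. Otherwise all edges of the Dynkin diagram are simple, double or triple. We may delete vertices and edges and lower multiplicities. A cycle yields $A_\ell^{(1)}$, so suppose the diagram is a tree.

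As $A\ne G_2$, a triple edge yields $G_2^{(1)}$ or $D_4^{(3)}$. Two double edges yield $C_\ell^{(1)}$, $A_{2\ell}^{(2)}$ or $D_{\ell+1}^{(2)}$. A double edge and a branch vertex yield $B_\ell^{(1)}$ or $A_{2\ell-1}^{(2)}$. A path with one double edge, other than $B_\ell,C_\ell,F_4$, contains $F_4^{(1)}$ or $E_6^{(2)}$. Finally, a simply-laced tree not of type $ADE$ contains some $D_\ell^{(1)}$ or $E_\ell^{(1)}$.
\end{proof}

\subsection{Galois extensions}
Let a finite group $\Gamma$ act on a commutative unital $\C$-algebra $S$, and put $R=S^\Gamma$. We assume throughout that $S/R$ is \emph{Galois}: there are finitely many $u_p,v_p\in S$ with
\begin{equation}\label{galois}
\sum_p\ga(u_p)v_p=\delta_{\ga,1},\qquad\ga\in\Gamma.
\end{equation}
By \cite[Theorem 1.3]{CHR}, $S$ is then separable over $R$, and
\begin{equation}\label{split}
S\ot_RS\longrightarrow\prod_{\ga\in\Gamma}S,\qquad f\ot g\mapsto(\ga(f)g)_\ga
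\end{equation}
is an isomorphism. Separability gives $\Omega_S=S\,\rd R$ for the K\"ahler differentials. For finitely generated $S$, the Galois condition means that $\Gamma$ acts freely on the maximal ideals.

The main example is $S=\C[t_1^{\pm1},\dots,t_n^{\pm1}]$ and $\Gamma=\prod_a\Z/N_a\Z$, where the $a$-th generator multiplies $t_a$ by $e^{-2\pi\sqrt{-1}/N_a}$. Here one takes $u_p=t^p/|\Gamma|$ and $v_p=t^{-p}$ for $0\le p_a<N_a$. If the generators act on $\fg$ by $\sigma_1,\dots,\sigma_n$, then $(S\ot\fg)^\Gamma$ is the multiloop algebra of $\fg$ relative to $\sigma_1,\dots,\sigma_n$.

An \emph{$(S,\Gamma)$-module} is an $S$-module with a semilinear action of $\Gamma$. An \emph{$(S,\Gamma)$-Lie algebra} has in addition an $S$-bilinear, $\Gamma$-equivariant Lie bracket. Put $\Tr x=\sum_\ga\ga x$. The image of $\Tr$ is the space of invariants. By \eqref{galois}, every $(S,\Gamma)$-Lie algebra satisfies
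\begin{equation}\label{trace}
\sum_p[\Tr(u_px),\Tr(v_py)]=\Tr[x,y].
\end{equation}

\subsection{Universal central extensions}
For a Lie algebra $\fk$ set
\[
\partial(x,y,w)=[x,y]\ot w+[y,w]\ot x+[w,x]\ot y.
\]
Let $\uce(\fk)$ be the quotient of $\fk\ot\fk$ by the span of all $x\ot y+y\ot x$ and $\partial(x,y,w)$, with bracket $[x\ot x',y\ot y']=[x,x']\ot[y,y']$. If $\fk$ is perfect, the map $x\ot y\mapsto[x,y]$ is its universal central extension, with kernel $H_2(\fk)$.

We use the following standard facts about a perfect Lie algebra $M$ (see \cite{N}). The algebra $\uce(M)$ is perfect, and $M/Z(M)$ is centerless. A composite $M\to M'\to M''$ of central extensions is central. A central extension $M\to M'$ induces an isomorphism $\uce(M)\cong\uce(M')$, and the only endomorphism of $M$ over $M'$ is the identity.

\section{The Lie algebra $\wh\fg[\Gamma]$ and its presentations}

\subsection{The Lie algebra $\wh\fg[\Gamma]$}
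Let $\Gamma$ act on $\fg$ by arbitrary automorphisms, and set
\[
\fg_S=S\ot\fg,\qquad\CL=\fg_S^\Gamma,\qquad\wh\fg=\uce(\fg_S),\qquad\wh\fg[\Gamma]=\wh\fg^{\,\Gamma}.
\]

\begin{thm}\label{main1}
Let $\fk$ be a perfect $(S,\Gamma)$-Lie algebra. Then $\fk^\Gamma$ is perfect, and the natural map $\uce(\fk^\Gamma)\to\uce(\fk)^\Gamma$ is an isomorphism. In particular, $\wh\fg[\Gamma]\to\CL$ is the universal central extension.
\end{thm}

Taking for $\fk$ the loop algebra of $\fg/Z(\fg)$ with $\fg$ affine, one recovers \cite[Theorems 3.3 and 4.4]{CJKT1}, now without the restriction to automorphisms of the first kind.

\subsection{The MRY presentation}
In this subsection $\Gamma$ acts by diagram automorphisms. That is, it permutes $I$, not necessarily faithfully, with $a_{\ga i,\ga j}=a_{ij}$ and $\ga e_i^\pm=e_{\ga i}^\pm$.

If $A$ is symmetrizable, put $\CK=\Omega_S/\rd S$ and choose $\kappa_i>0$ with $a_{ij}\kappa_j=a_{ji}\kappa_i$. These numbers are unique up to a common factor, so $\kappa_{\ga i}=\kappa_i$. If $A$ is not symmetrizable, put $\CK=0$ and $\kappa_i=1$.

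\begin{dfn}
Let $\wt\CM$ be the Lie algebra generated by symbols $x_i^\pm(f)$, $h_i(f)$, $c(\omega)$, linear in $f\in S$ and $\omega\in\CK$, with relations
\begin{align*}
&\text{(T0)}&&x^\pm_{\ga i}(\ga f)=x_i^\pm(f),\quad h_{\ga i}(\ga f)=h_i(f),\quad c(\ga\omega)=c(\omega),\\
&\text{(T1)}&&c(\omega)\text{ is central},\\
&\text{(T2)}&&[h_i(f),h_j(g)]=\kappa_j\sum_\ga a_{\ga i,j}\,c(g\,\rd\ga(f)),\\
&\text{(T3)}&&[h_i(f),x_j^\pm(g)]=\pm\sum_\ga a_{\ga i,j}\,x_j^\pm(\ga(f)g),\\
&\text{(T4)}&&[x_i^+(f),x_j^-(g)]=\sum_\ga\delta_{\ga i,j}\big(h_j(\ga(f)g)+\kappa_j\,c(g\,\rd\ga(f))\big).
\end{align*}
For $d_0\le d\le\infty$, let $\CM_d$ be the quotient of $\wt\CM$ by the relations
\begin{align*}
&\text{(T5)}&&[x^\pm_{i_1}(rf_1),x^\pm_{i_2}(f_2),\dots,x^\pm_{i_k}(f_k)]-[x^\pm_{i_1}(f_1),x^\pm_{i_2}(rf_2),\dots,x^\pm_{i_k}(f_k)]=0,\\
&\text{(T6)}&&\sum_{p_1,\dots,p_s}[x_i^\pm(u_{p_1}),\dots,x_i^\pm(u_{p_s}),x_j^\pm(v_{p_1}\cdots v_{p_s}f)]=0,
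\end{align*}
where $r\in R$ and $2\le k\le d$ in (T5), and $i\ne j$ and $s=1-a_{ij}$ in (T6). There is one proviso: if $A$ is affine and the length ($k$ or $s+1$) is divisible by the height of $\delta$, the left side is only required to be central.
\end{dfn}

These algebras are $\Z$-graded by \emph{height}, with $x_i^\pm(f)$ of height $\pm1$ and the other generators of height $0$. There is a natural homomorphism $\wt\CM\to\CL$ given by
\[
x_i^\pm(f)\mapsto\Tr(f\ot e_i^\pm),\qquad h_i(f)\mapsto\Tr(f\ot\al_i^\vee),\qquad c(\omega)\mapsto0.
\]

\begin{thm}\label{main2}
The natural homomorphism lifts to an isomorphism $\CM_d\cong\wh\fg[\Gamma]$ in each of the following cases:
\begin{enumerate}
\item[(a)] $A$ is arbitrary and $d=\infty$;
\item[(b)] $A$ is of finite or affine type and $d\ge d_0$.
\end{enumerate}
If $A$ is not affine, the kernel of $\wh\fg[\Gamma]\to\CL$ is isomorphic to $\CK^\Gamma$.
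\end{thm}

For example, let $S=\C[t^{\pm1}]$ and let $\Gamma$ be generated by a diagram automorphism of order $N$, transitive or not. With $x_{i,m}^\pm=x_i^\pm(t^m)$, the last two relations become
\begin{gather*}
[x^\pm_{i_1,m_1+N},x^\pm_{i_2,m_2},\dots,x^\pm_{i_k,m_k}]-[x^\pm_{i_1,m_1},x^\pm_{i_2,m_2+N},\dots,x^\pm_{i_k,m_k}]=0,\\
\sum_{p_1,\dots,p_s=0}^{N-1}[x^\pm_{i,p_1},\dots,x^\pm_{i,p_s},x^\pm_{j,m-p_1-\dots-p_s}]=0.
\end{gather*}
No folded Cartan matrix occurs.

\subsection{Finite presentability}

\begin{thm}\label{main3}
Let $P$ be a finitely generated commutative $\C$-algebra, and let $\fk$ be a perfect Lie $P$-algebra that is finitely generated as a $P$-module. Then $\uce(\fk)$ is a finitely presented Lie algebra over $\C$.
\end{thm}

This applies to all multiloop algebras of finite dimensional simple Lie algebras, root graded or not. The last theorem shows that the restriction on $A$ in Theorem \ref{main2}(b) is necessary.

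\begin{thm}\label{main4}
Assume that $S$ is finitely generated and infinite dimensional, and let $\Gamma$ act on $\fg$ by arbitrary automorphisms. The following are equivalent:
\begin{enumerate}
\item[(a)] $A$ is of finite or affine type;
\item[(b)] $\wh\fg[\Gamma]$ is finitely presented.
\end{enumerate}
If $\Gamma$ acts by diagram automorphisms, they are also equivalent to:
\begin{enumerate}
\item[(c)] there is an ideal $\mathfrak i$ of $\wt\CM$, generated by homogeneous elements of bounded height, such that the natural map induces a central extension $\wt\CM/\mathfrak i\to\CL$.
\end{enumerate}
\end{thm}

\section{Proof of Theorem \ref{main1}}

\subsection{Descent near the diagonal}
Let $\fd_S$ be the kernel of the multiplication $S^{\ot k}\to S$; the value of $k$ will be clear from the context. It is generated by the elements $f^{(a)}-f^{(b)}$, where $f^{(a)}$ denotes $f\in S$ placed in the $a$-th factor. For $S$-modules $V_1,\dots,V_k$ and $\nu\ge1$ put
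\[
T_S^\nu(V_1,\dots,V_k)=(V_1\ot\cdots\ot V_k)/\fd_S^\nu(V_1\ot\cdots\ot V_k).
\]
We use the same notation over $R$.

\begin{lem}\label{lem:descent}
For $(S,\Gamma)$-modules $V_1,\dots,V_k$, the natural map
\[
T_R^\nu(V_1^\Gamma,\dots,V_k^\Gamma)\longrightarrow T_S^\nu(V_1,\dots,V_k)^\Gamma
\]
is an isomorphism.
\end{lem}
\begin{proof}
The group $\Gamma^k$ acts on $S^{\ot k}$ and on $T=V_1\ot\cdots\ot V_k$. Iterating \eqref{split} gives
\[
S^{\ot k}/\fd_RS^{\ot k}=S\ot_R\cdots\ot_RS\cong\prod_{\tau\in\Gamma^k/\Gamma}S^{\ot k}/\tau(\fd_S),
\]
where $\Gamma$ is embedded diagonally. So the ideals $\tau(\fd_S)$ are pairwise comaximal, and their product is $\fd_RS^{\ot k}$. By the Chinese remainder theorem,
\[
T/\fd_R^\nu T\cong\prod_{\tau\in\Gamma^k/\Gamma}T/\tau(\fd_S)^\nu T.
\]
Take $\Gamma^k$-invariants. Averaging is $R^{\ot k}$-linear, so the left side gives $T_R^\nu(V_1^\Gamma,\dots,V_k^\Gamma)$. The factors on the right are permuted transitively, so that side gives $(T/\fd_S^\nu T)^\Gamma$.
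\end{proof}

\subsection{Cocycles have order one}
In any Lie $S$-algebra, for $f,g\in S$,
\begin{equation}\label{firstorder}
\begin{split}
&(f\ot1-1\ot f)(g\ot1-1\ot g)\big([x,y]\ot w\big)\\
&\qquad=\partial(gx,fy,w)-\partial(gx,y,fw)-\partial(x,fy,gw)+\partial(x,y,fgw).
\end{split}
\end{equation}
Indeed, on the right the four terms involving $[y,w]$ cancel, and so do the four involving $[w,x]$.

Now let $\fk$ be as in Theorem \ref{main1}. As $\fk$ is perfect, \eqref{firstorder} shows that $\fd_S^2(\fk\ot\fk)$ lies in the image of $\partial:\fk^{\ot3}\to\fk^{\ot2}$. Each of the three terms of $\partial$ is semilinear over a ring homomorphism $S^{\ot3}\to S^{\ot2}$ that carries $\fd_S$ into $\fd_S$. Hence $\partial$ passes to the quotients by $\fd_S^2$, as does the flip, and
\[
\uce(\fk)=\operatorname{coker}\Big(T_S^2(\fk,\fk)\oplus T_S^2(\fk,\fk,\fk)\xrightarrow{\ (1+\mathrm{flip},\ \partial)\ }T_S^2(\fk,\fk)\Big).
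\]
By \eqref{trace}, the Lie $R$-algebra $\fk^\Gamma$ is perfect, so the same formula holds for $\fk^\Gamma$ over $R$. Taking $\Gamma$-invariants is exact, and Theorem \ref{main1} follows from Lemma \ref{lem:descent}.\qed

\begin{rem}\label{rem:nonfree}
The Galois hypothesis is needed even if $\fk^\Gamma$ is perfect. Let $\fg=\fg_{\bar0}\oplus\fg_{\bar1}\oplus\fg_{\bar2}$ be the triality grading of $D_4$. Then $\fg_{\bar0}$ has type $G_2$, and $\fg_{\bar1},\fg_{\bar2}$ are its $7$-dimensional module. Let $\Z/3\Z$ act by scalars on the variables of $S=\C[z_1,z_2]=\bigoplus_mS_m$. The fixed point algebra $\CL=\bigoplus_mS_m\ot\fg_{\bar m}$ is perfect.

Let $B\ne0$ be a $\fg_{\bar0}$-invariant symmetric form on $\fg_{\bar1}$. The form $(f\ot x,g\ot y)\mapsto\det(f,g)B(x,y)$ on $S_1\ot\fg_{\bar1}$, extended by zero, is a $2$-cocycle of $\CL$. Thus $(z_1\ot x)\ot(z_2\ot x)$ is nonzero in $\uce(\CL)$ if $B(x,x)\neq0$. Its image in $\uce(S\ot\fg)=\fg_S\oplus\Omega_S/\rd S$ (\cite{Kas}) is zero, because the Killing form vanishes on $\fg_{\bar1}\times\fg_{\bar1}$.
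\end{rem}

\section{Proof of Theorem \ref{main2}}

In this section $\Gamma$ acts by diagram automorphisms.

\subsection{Generators of $\wh\fg$}
The algebra $\wh\fg$ is $Q$-graded. Let $Z$ be the kernel of $\wh\fg\to\fg_S$.

\begin{lem}\label{lem:gens}
There are lifts $X_i^\pm(f),H_i(f)\in\wh\fg$ of $f\ot e_i^\pm,f\ot\al_i^\vee$ and a linear map $C:\CK\to Z$, all $\Gamma$-equivariant, which satisfy {\rm(T1)--(T4)} for the trivial group. If $A$ is affine, $Z$ is supported on $\Z\delta$. Otherwise $Z$ has degree $0$ and $C$ is bijective.
\end{lem}
\begin{proof}
A lift of $\al_i^\vee$ acts on $\wh\fg_\beta$ by $\beta(\al_i^\vee)$. Hence $Z_\beta=0$ unless $\beta(\al_i^\vee)=0$ for all $i$. In particular $Z$ vanishes in the degrees $\pm\al_j$ and $\al_i-\al_j$ $(i\ne j)$.

By \cite{Kas}, $\uce(S\ot\mathfrak{sl}_2)=(S\ot\mathfrak{sl}_2)\oplus\Omega_S/\rd S$, with cocycle $(f\ot x,g\ot y)\mapsto\operatorname{tr}(xy)\,g\,\rd f$. Applying $\uce$ to the $i$-th embedding $S\ot\mathfrak{sl}_2\to\fg_S$ gives homogeneous lifts $X_i^\pm(f),H_i(f)$ and a map $C_i:\Omega_S/\rd S\to Z$ with
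\begin{equation}\label{sl2}
[X_i^+(f),X_i^-(g)]=H_i(fg)+C_i(g\,\rd f).
\end{equation}
By the first paragraph, (T3) holds and $[X_i^+(f),X_j^-(g)]=0$ for $i\ne j$. Therefore
\[
[H_i(f),H_j(g)]=[H_i(f),X_j^+(1),X_j^-(g)]=a_{ij}C_j(g\,\rd f),
\]
and skew-symmetry gives $a_{ij}C_j=a_{ji}C_i$. Since $A$ is indecomposable, $C_i=\kappa_iC$ for a single map $C$, which is zero unless $A$ is symmetrizable. The $X_i^\pm(f)$ are the unique homogeneous lifts, so they are equivariant. By \eqref{sl2}, so are $H_i$ and $C$.

These elements generate the perfect algebra $\wh\fg$, since they generate it modulo $Z$. By the relations, $\wh\fg$ is supported on $Q_+\cup-Q_+$, and $\wh\fg_0$ is spanned by the $H_i(f)$ and $C(\CK)$. Thus $Z_0=C(\CK)$, and the claims about the support of $Z$ follow from (K1) and (K2).

Finally, for symmetrizable $A$ take the invariant form on $\fg$ with $\langle e_i^+,e_i^-\rangle=\kappa_i$. The cocycle $\langle x,y\rangle g\,\rd f$ defines a central extension $\fg_S\oplus\CK$. The map from $\wh\fg$ to it sends $C(\omega)$ to $\omega$, so $C$ is injective.
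\end{proof}

The last assertion of Theorem \ref{main2} follows by taking invariants.

\begin{lem}\label{lem:hom}
The algebra $\CM_d$ is perfect, and there is a homomorphism $\CM_d\to\wh\fg[\Gamma]$ given by
\[
x_i^\pm(f)\mapsto\Tr X_i^\pm(f),\qquad h_i(f)\mapsto\Tr H_i(f),\qquad c(\omega)\mapsto\Tr C(\omega).
\]
\end{lem}
\begin{proof}
Relations (T0)--(T4) follow from Lemma \ref{lem:gens} and the identity $[\Tr x,\Tr y]=\sum_\ga\Tr[\ga x,y]$. The left side of (T5) vanishes in the Lie $R$-algebra $\CL$. By \eqref{trace}, the left side of (T6) maps to $\Tr(f\ot(\ad e_i^\pm)^se_j^\pm)=0$ in $\CL$. So in $\wh\fg$ both lie in $Z$. By Lemma \ref{lem:gens} they vanish, except possibly in the cases covered by the proviso.

For $g\in S$ and $r\in R$, relations (T3), (T4) and \eqref{galois} give
\begin{gather*}
\sum_p[h_j(u_p),x_j^\pm(v_pg)]=\pm2x_j^\pm(g),\qquad\sum_p[x_j^+(u_p),x_j^-(v_pg)]\in h_j(g)+c(\CK),\\
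\sum_p\big([x_j^+(ru_p),x_j^-(v_pg)]-[x_j^+(u_p),x_j^-(rv_pg)]\big)=\kappa_j\,c(g\,\rd r).
\end{gather*}
As $\Omega_S=S\,\rd R$, all generators lie in $[\CM_d,\CM_d]$.
\end{proof}

\subsection{Truncations}\label{sec:trunc}
Let $\ff(V)\subset T(V)$ be the free Lie algebra on a vector space $V$. Write $\br_k(v_1\ot\cdots\ot v_k)=[v_1,\dots,v_k]$. By the Dynkin-Specht-Wever theorem, $\theta_k=\frac1k\br_k$ is a projection of $V^{\ot k}$ onto $\ff(V)_k$. It is a linear combination of permutations of the factors.

Let $G=\bigoplus_{k\in\Z}G_k$ be a graded Lie algebra generated by $G_{-1}\oplus G_0\oplus G_1$. Let $G^{(1)}$ be the Lie algebra generated by this space, subject only to the given brackets on $G_0\times G_0$, $G_0\times G_{\pm1}$ and $G_1\times G_{-1}$. As in \cite{K1},
\[
G^{(1)}=\ff(G_{-1})\oplus G_0\oplus\ff(G_1).
\]
(To see that $G_1$ generates freely, represent $G^{(1)}$ on $T(G_1)$. Let $G_1$ act by left multiplication, $G_0$ by derivations, and $y\in G_{-1}$ by $y\cdot1=0$ and $y\cdot(va)=[y,v]\cdot a+v(y\cdot a)$.)

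Let $Y^\pm$ be the part of $\ker(G^{(1)}\to G)$ in degrees $\pm2,\dots,\pm d$. Define $G^{(d)}$ to be the quotient of $G^{(1)}$ by the ideal generated by $Y^+$ and $Y^-$. This is functorial in $G$, and $G=G^{(\infty)}=\varinjlim G^{(d)}$.

The space $Y^\pm$ is stable under $\ad G_0$ and $\ad G_{\mp1}$. So the ideal $(Y^\pm)$ that it generates in $\ff(G_{\pm1})$ is an ideal of $G^{(1)}$, and
\begin{equation}\label{tri}
G^{(d)}=\ff(G_{-1})/(Y^-)\oplus G_0\oplus\ff(G_1)/(Y^+).
\end{equation}
In particular $G^{(d)}_k=G_k$ for $|k|\le d$. For $k>d$ we have $(Y^+)_k=(\ad G_1)^{k-d}Y^+_d$, whence
\begin{equation}\label{coker}
G_k^{(d)}=\operatorname{coker}\Big(G_1^{\ot k}\xrightarrow{1-\theta_k}G_1^{\ot k}\xrightarrow{1\ot\br_d}G_1^{\ot(k-d)}\ot G_d\Big).
\end{equation}

The construction applies to $\fg_S$ with the height grading and, by \eqref{trace}, to $\CL$.

\begin{lem}\label{lem:MtoL}
For $d_0\le d\le\infty$, the algebra $\CM_d$ is a central extension of $\CL^{(d)}$.
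\end{lem}
\begin{proof}
The trace identifies coinvariants with invariants, so $\wt\CM/c(\CK)=\CL^{(1)}$. The left sides of (T5) and (T6) are central in $\CM_d$, and their images in $\CL^{(1)}$ lie in $Y^\pm$. It remains to show that the ideal they generate contains $Y^\pm$. By symmetry, consider $y\in Y_k^+$.

Let $\mathfrak s\subset\ff(\fg_1)$ be the ideal generated by the Serre elements, and let $\iota:\ff(\CL_1)\to S\ot\ff(\fg_1)$ be the natural map. Then $\iota(y)\in\Tr(S\ot\mathfrak s_k)$. By \eqref{trace}, applied in $S\ot\ff(\fg_1)$, we have $\iota(y)=\iota(y')$ for some $y'$ of degree $k$ in the ideal generated by (T6).

By Lemma \ref{lem:descent} with $\nu=1$, the element $y-y'$ lies in $\fd_R\CL_1^{\ot k}$. Hence $y-y'=\theta_k(y-y')$ lies in $\br_k(\fd_R\CL_1^{\ot k})$. Since $\fd_R$ is generated by the elements $r^{(a)}-r^{(a+1)}$, this space lies in the ideal generated by (T5).
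\end{proof}

\begin{lem}\label{lem:truncdescent}
For $2\le d<\infty$, the natural map $\CL^{(d)}\to(\fg_S^{(d)})^\Gamma$ is an isomorphism.
\end{lem}
\begin{proof}
It suffices to treat a degree $k>d$. Put $G=\fg_S$. Say that an ideal $\mathfrak b$ of $S^{\ot k}$ \emph{kills} a linear map on $G_1^{\ot k}$ if the map vanishes on $\mathfrak bG_1^{\ot k}$. We claim that for each $k\ge2$, some power of $\fd_S$ kills $\br_k:G_1^{\ot k}\to G_k^{(d)}$.

For $k=2$ the first power does. Let $k\ge3$, and suppose that the $\nu$-th power works for $k-1$. Let $\mathfrak b_1,\mathfrak b_2,\mathfrak b_3$ be generated by the $f^{(a)}-f^{(b)}$ with $a,b$ in $\{2,\dots,k\}$, $\{1,2\}$ and $\{1,3,\dots,k\}$, respectively. Then $\mathfrak b_1^\nu$ kills $\br_k$. So does $\mathfrak b_2\mathfrak b_3^\nu$, by the identity
\[
[v_1,\dots,v_k]=[[v_1,v_2],v_3,\dots,v_k]+[v_2,v_1,v_3,\dots,v_k].
\]
Since $\fd_S=\mathfrak b_1+\mathfrak b_2=\mathfrak b_1+\mathfrak b_3$, we have $\fd_S^{\nu(\nu+1)}\subset\mathfrak b_1^\nu+\mathfrak b_2\mathfrak b_3^\nu$. This proves the claim.

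The map $1-\theta_k$ preserves $\fd_S^\nu G_1^{\ot k}$, and $1\ot\br_d$ maps this space onto $\fd_S^\nu(G_1^{\ot(k-d)}\ot G_d)$. So for large $\nu$, \eqref{coker} becomes
\[
G_k^{(d)}=\operatorname{coker}\big(T_S^\nu(G_1,\dots,G_1)\to T_S^\nu(G_1,\dots,G_1,G_d)\big).
\]
The same argument applies to $\CL$ over $R$, and Lemma \ref{lem:descent} finishes the proof.
\end{proof}

\begin{lem}\label{lem:weyl}
If $A$ is of finite or affine type and $d\ge d_0$, then $\fg_S^{(d)}\to\fg_S$ is a central extension.
\end{lem}
\begin{proof}
The algebra $\fg_S^{(d)}$ is $Q$-graded. By \eqref{tri}, the kernel is a sum of two ideals $K^\pm$ supported on $\pm Q_+\setminus\{0\}$. Since $d\ge d_0$, each $\ad e_i^\pm$ is nilpotent on the generators, hence locally nilpotent. The automorphisms $\exp(\ad e_i^+)\exp(-\ad e_i^-)\exp(\ad e_i^+)$ show that the support of $K^+$ is stable under the Weyl group.

An element $\beta$ of minimal height in an orbit in this support satisfies $\beta(\al_i^\vee)\le0$ for all $i$. By (K1), either $K^+=0$, or $A$ is affine and $K^+$ is supported on $\Z\delta$. In the latter case $K^+$ commutes with all $f\ot e_i^\pm$, because $\al_i\notin\Z\delta$. These elements generate $\fg_S^{(d)}$, so $K^+$ is central. The same holds for $K^-$.
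\end{proof}

\subsection{End of the proof}
In case (a), $\CM_d\to\CL$ is a central extension by Lemma \ref{lem:MtoL}. In case (b), $\CL^{(d)}\to\CL$ is central by Lemmas \ref{lem:truncdescent} and \ref{lem:weyl}. Since $\CM_d$ is perfect, $\CM_d\to\CL$ is again central.

Theorem \ref{main1} now provides a homomorphism $\wh\fg[\Gamma]\to\CM_d$ over $\CL$. Both algebras are perfect central extensions of $\CL$, so it is inverse to the map of Lemma \ref{lem:hom}.\qed

\section{Proof of Theorem \ref{main3}}\label{sec:fp}

\subsection{A filtration}
By restriction of scalars we may assume $P=\C[z_1,\dots,z_n]$. Choose a $P$-linear surjection $\pi:F=P\ot V\to\fk$ with $\dim V<\infty$. Lift the bracket to a skew-symmetric $P$-bilinear operation $\{\,,\}$ on $F$, and define $\partial$ on $F$ using this operation.

For real $p\ge0$, let $F_p$ be the span of the $z^\al v$ with $\al\in\N^n$, $|\al|\le p$ and $v\in V$. Put $\fk_p=\pi(F_p)$. There is an integer $b\ge1$ such that, for all $p,q$:
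\begin{itemize}
\item[(F1)] $\{F_p,F_q\}\subset F_{p+q+b}$;
\item[(F2)] $\fk_p\subset[\fk_{p/2+b},\fk_{p/2+b}]$;
\item[(F3)] $F_p\cap\ker\pi$ lies in the span of the $z^\al y$ with $|\al|\le p$ and $y\in F_b\cap\ker\pi$.
\end{itemize}
Indeed, (F1) holds once $\{V,V\}\subset F_b$. Since $\fk$ is perfect, $\fk_0\subset[\fk_b,\fk_0]$ for large $b$. Splitting monomials into two nearly equal factors then gives (F2). For (F3), choose finitely many elements of $\ker\pi$ whose top degree forms generate the module of top degree forms of $\ker\pi$.

By (F2), $\fk_{2b}$ generates $\fk$ as a Lie algebra, and $\fk_{2b}\subset[\fk_{2b},\fk_{2b}]$.

Let $\mathbf 1_i$ be the $i$-th unit vector of $\N^n$, and order $\N^n$ coordinatewise. Call a decomposition $\lambda=\al_1+\dots+\al_k$ in $\N^n$ \emph{balanced} if $|\al_a|\le|\lambda|/k+2$ for all $a$.

\begin{lem}\label{lem:affine}
Let $\lambda\in\N^n$.
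\begin{enumerate}
\item[(a)] An affine function of $(\al_1,\dots,\al_k)$ that vanishes on the balanced decompositions of $\lambda$ vanishes on all decompositions of $\lambda$.
\item[(b)] Let $B=\{\al\in\N^n\mid\al\le\lambda,\ s\le|\al|\le s'\}$, where $s,s'\in\Z$ and $s'\ge s+2$. Suppose a function $g$ on $B$ satisfies
\[
g(\al+\mathbf1_i+\mathbf1_j)-g(\al+\mathbf1_i)-g(\al+\mathbf1_j)+g(\al)=0
\]
whenever the arguments lie in $B$. Then $g$ is affine.
\end{enumerate}
\end{lem}
\begin{proof}
(a) If $\lambda_i>0$, split $\lambda-\mathbf1_i$ into $k$ parts of sizes as equal as possible. Adding $\mathbf1_i$ to any part gives a balanced decomposition. So the $i$-th coordinates of $\al_1,\dots,\al_k$ have the same coefficient. The function is therefore constant on the decompositions of $\lambda$.

(b) A set of the form $B$ is connected by unit steps as soon as $s'>s$. Indeed, comparable points are joined monotonically. For incomparable points there is both an upward and a downward step from the first towards the second, and one of the two stays in $B$.

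The domain of $\al\mapsto g(\al+\mathbf1_i)-g(\al)$ is empty or a set of this form, with data $\lambda-\mathbf1_i,s,s'-1$. So these differences are constant. As $B$ is connected, $g$ is affine.
\end{proof}

\subsection{Extending partial homomorphisms}
Call a linear map $\phi$ from $\fk$ to a Lie algebra \emph{$m$-multiplicative} if $\phi[x,y]=[\phi x,\phi y]$ for all $x\in\fk_p$ and $y\in\fk_q$ with $p+q\le m$.

\begin{prp}\label{prp:extend}
Let $m\ge100b$, and let $\phi:\fk\to M$ be $m$-multiplicative, where $M$ is centerless and generated by $\phi(\fk_{2b})$. Then there is an $(m+1)$-multiplicative map $\phi':\fk\to M$ that agrees with $\phi$ on $\fk_{0.7m}$.
\end{prp}
\begin{proof}
Define $\omega:F\ot F\to M$ by $\omega(x\ot y)=[\phi\pi x,\phi\pi y]$. It factors through $\fk\ot\fk$. For $x\in F_p$, $y\in F_q$ and $w\in F_s$, the Jacobi identity in $M$ gives
\begin{equation}\label{partialJ}
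\omega(\partial(x,y,w))=0\qquad\text{if }p+q,\ q+s,\ s+p\le m.
\end{equation}

\emph{Step 1: affine extension of $\omega$.} Fix $v,w\in V$ and $\lambda\in\N^n$ with $|\lambda|\le1.1m$. We claim that $g(\al)=\omega(z^\al v\ot z^{\lambda-\al}w)$ is affine on
\[
B=\{\al\in\N^n\mid\al\le\lambda,\ |\al|\le0.8m,\ |\lambda-\al|\le0.8m\}.
\]
A second difference as in Lemma \ref{lem:affine}(b) equals
\[
\omega\big((z_i\ot1-1\ot z_i)(z_j\ot1-1\ot z_j)(z^\al v\ot z^\beta w)\big),\qquad\beta=\lambda-\al-\mathbf1_i-\mathbf1_j.
\]
By skew-symmetry we may assume $|\al|\ge|\beta|$. By (F2), $\pi(z^\al v)$ is a sum of brackets of elements of $\fk_{|\al|/2+b}$. Apply \eqref{firstorder}. In the resulting triples, the sum of any two degrees is bounded by one of
\[
|\al|+2b+2\le0.8m+2b,\qquad|\al|/2+|\beta|+b+2\le\tfrac34(1.1m)+b+2.
\]
Both bounds are at most $m$. So the second difference vanishes by \eqref{partialJ}, and the claim follows.

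By Lemma \ref{lem:affine}(a), $g|_B$ has a unique affine extension to $\{\al\in\N^n\mid\al\le\lambda\}$. These extensions define a linear map $\wt\omega$ on $\sum_{p+q\le1.1m}F_p\ot F_q$. It agrees with $\omega$ on the summands with $p,q\le0.8m$.

\emph{Step 2: identities for $\wt\omega$.} By uniqueness, $\wt\omega$ is skew-symmetric. We claim that for $x\in F_p$, $y\in F_q$ and $w\in F_s$,
\begin{align}
\wt\omega(x\ot y)&=0&&\text{if }\pi x=0\text{ and }p+q\le m+9b,\label{id1}\\
\wt\omega(\partial(x,y,w))&=0&&\text{if }p+q+s\le m+9b.\label{id2}
\end{align}
By linearity and (F3), it suffices to consider
\[
\wt\omega(z^{\al_1}x_0\ot z^{\al_2}v)\qquad\text{and}\qquad\wt\omega(\partial(z^{\al_1}v_1,z^{\al_2}v_2,z^{\al_3}v_3)).
\]
Here $x_0\in F_b\cap\ker\pi$ and $v,v_a\in V$, and $\lambda=\sum\al_a$ satisfies $|\lambda|+b\le1.1m$. For fixed $\lambda$, both expressions are affine in the $\al_a$. For a balanced decomposition, all tensor factors have degree at most $\frac23(1.1m)+4+b\le0.8m$. There $\wt\omega=\omega$, and the expressions vanish by the definition of $\omega$ and by \eqref{partialJ}. Lemma \ref{lem:affine}(a) proves the claim.

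\emph{Step 3: definition of $\phi'$.} Call a pair in $F_p\times F_q$ or $\fk_p\times\fk_q$ \emph{good} if $p,q\le0.7m$ and $p+q\le m+4b$. Let $(x_a,y_a)$ be good pairs in $F$ with $\sum_a[\pi x_a,\pi y_a]=0$. For $w\in F_{2b}$, we use $m$-multiplicativity, then \eqref{id2}, then \eqref{id1}:
\begin{align*}
\Big[\phi\pi w,\sum_a\omega(x_a\ot y_a)\Big]&=\sum_a\wt\omega\big(\{w,x_a\}\ot y_a+x_a\ot\{w,y_a\}\big)\\
&=-\wt\omega\Big(\sum_a\{x_a,y_a\}\ot w\Big)=0.
\end{align*}
Thus $\sum_a\omega(x_a\ot y_a)$ is central in $M$, hence zero.

Consequently there is a linear map $\phi':\fk\to M$ with $\phi'[x,y]=[\phi x,\phi y]$ for all good pairs. By (F2) and $m$-multiplicativity, $\phi'=\phi$ on $\fk_{0.7m}$. Hence $\phi'[x,y]=[\phi'x,\phi'y]$ for all good pairs.

\emph{Step 4: the remaining pairs.} Let $x\in\fk_p$ and $y\in\fk_q$ with $p+q\le m+1$ and $p>0.7m$. By (F2) and linearity, we may replace $x$ by $[x',x'']$ with $x',x''\in\fk_{p/2+b}$. The brackets $[x',y]$ and $[x'',y]$ have degree at most
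\[
p/2+q+2b\le0.65m+3b\le0.7m.
\]
So the pairs $(x',x'')$, $(x',y)$, $(x'',y)$, $(x',[x'',y])$ and $(x'',[x',y])$ are all good. The Jacobi identity gives $\phi'[[x',x''],y]=[\phi'[x',x''],\phi'y]$, as required.
\end{proof}

\subsection{End of the proof}
Choose a linear section $\sigma$ of $\ff(\fk_{2b})\to\fk$ that is the identity on $\fk_{2b}$. Let $M$ be the quotient of $\ff(\fk_{2b})$ by the relations saying that $\sigma$ is $100b$-multiplicative. Then $M$ is finitely presented and maps onto $\fk$. It is perfect, because $\fk_{2b}\subset[\fk_{2b},\fk_{2b}]$.

Apply Proposition \ref{prp:extend} repeatedly, starting from $\sigma:\fk\to M/Z(M)$. The resulting maps stabilize on each $\fk_p$. Their limit is a homomorphism $\fk\to M/Z(M)$ equal to $\sigma$ on $\fk_{2b}$. The composite $M\to\fk\to M/Z(M)$ is therefore the quotient map, so $M\to\fk$ is a central extension and $\uce(\fk)\cong\uce(M)$.

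By Hopf's formula, $H_2(M)$ is finite dimensional. Thus $\uce(M)$ is a finite dimensional central extension of a finitely presented algebra, and so is finitely presented.\qed

\section{Proof of Theorem \ref{main4}}

\subsection{Finite and affine type}
Assume (a). Theorem \ref{main2}(b) gives (c).

For (b), put $\bar\fg=\fg/Z(\fg)$. This is a Lie algebra over a ring $C_0$ and a finite $C_0$-module. Here $C_0=\C$ in finite type, and $C_0$ is a Laurent polynomial ring in affine type (\cite[Theorems 7.4 and 8.3]{K2}). The centroid $C_1$ of the perfect algebra $\bar\fg$ is commutative. So it lies in $\operatorname{End}_{C_0}(\bar\fg)$ and is a finitely generated algebra.

The group $\Gamma$ acts on $C_1$ by conjugation. By Noether's theorem, $P=(S\ot C_1)^\Gamma$ is finitely generated and $(S\ot\bar\fg)^\Gamma$ is a finite $P$-module. Since $\CL$ is a perfect central extension of $(S\ot\bar\fg)^\Gamma$, Theorems \ref{main1} and \ref{main3} give (b).

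\subsection{Indefinite type: dual numbers}
From now on $A$ is of indefinite type. Let $\C[\ve]$ be the dual numbers, with $\ve^2=0$, and put $D=\C[\ve]\ot\fg$.

For $d_0\le d<\infty$, the truncation $D^{(d)}$ of Section \ref{sec:trunc} is finitely generated. It is graded by $Q$ and by the degree in $\ve$. Its part of $\ve$-degree $0$ is $\fg$, as the Serre relations hold in it. Dividing by the part of $\ve$-degree at least $2$ gives a Lie algebra $\fg\ltimes E$ with $E$ abelian.

Let $K\subset E$ be the kernel of $\fg\ltimes E\to D$. It is the direct sum of its parts $K^\pm$ of positive and negative height, and both are $\fg$-submodules.

\begin{lem}\label{lem:nontrivial}
The algebra $\fg$ acts non-trivially on $K^+$.
\end{lem}
\begin{proof}
Take $A'$ as in Lemma \ref{lem:dominate}, with minimal positive imaginary root $\delta'\in Q_+$. Let $\fn'$ be the positive part of the affine algebra of $A'$. Its Serre relations imply those of $A$, so there is a $Q$-graded surjection $\rho:\fn^+\to\fn'$ that kills $e_i^+$ for $i\notin I'$.

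By the loop realization \cite[Theorems 7.4 and 8.3]{K2}, $\fn'\subset\C[t]\ot\dot\fg$ for a finite dimensional simple algebra $\dot\fg$. Let $(\,,)$ be its Killing form, and let $l>d$ be a multiple of $6$. The root space $\fn'_{l\delta'}$ contains an element $t^l\ot h$ with $(h,h)\ne0$. Choose $y\in\fn^+_{l\delta'}$ with $\rho(y)=t^l\ot h$.

The formula
\[
\eta(\ve^pt^a\ot x,\ \ve^qt^{a'}\ot x')=(pa'-qa)\,\delta_{p+q,1}\,\delta_{a+a',2l}\,(x,x')
\]
defines a $2$-cocycle on $\C[\ve,t]\ot\dot\fg$, by invariance of the Killing form. Pull it back to $D^+=\C[\ve]\ot\fn^+$, and keep its homogeneous component of degree $2l\delta'$. This defines a graded central extension $\wt D^+$ of $D^+$ that coincides with $D^+$ in heights at most $d$. By \eqref{tri}, the positive part of $D^{(d)}$ maps to $\wt D^+$ over $D^+$.

Lift $\ve y$ and $y$ to elements of $D^{(d)}$ that are homogeneous for both gradings, and let $\zeta$ be their bracket. Its image in $D$ is $\ve[y,y]=0$. Its image in $\wt D^+$ is the central element $l(h,h)\neq0$. As $\zeta$ has $\ve$-degree $1$, it is a nonzero element of $K^+$ of degree $2l\delta'$. By (K2), some $\al_i^\vee$ does not annihilate it.
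\end{proof}

\begin{lem}\label{lem:nohom}
If $Y$ is a $\fg$-module graded by positive heights, then $\operatorname{Hom}_\fg(\fg,Y)=0$.
\end{lem}
\begin{proof}
Let $\psi:\fg\to Y$ be a module map. Each $\psi(e_i^-)$ is killed by all sufficiently long products of the $e_j^-$. So the ideal $\ker\psi$ contains $\fg_{-k}$ for all large $k$. By (K2), real roots have unbounded height, so $\ker\psi$ contains a real root space. Ideals are stable under the automorphisms $\exp(\pm\ad e_i^\pm)$, so $\ker\psi$ contains some $e_i^+$. Since $A$ is indecomposable, $\ker\psi=\fg$.
\end{proof}

\subsection{Indefinite type: jets}
The algebra $S$ has positive Krull dimension, so it has a maximal ideal $\fp$ with $\fp\ne\fp^2$. Choose a surjection $S/\fp^2\to\C[\ve]$ of algebras. It induces a homomorphism $j:\CL\to D$.

The ideals $\ga\fp$ are distinct by \eqref{galois}. Let $\fa$ be their product, and put $J=(\fa\ot\fg)^\Gamma$. Tensor $S/\fa^2\cong\prod_\ga S/(\ga\fp)^2$ with $\fg$ and take invariants. Since $(\fa^2\ot\fg)^\Gamma=[J,J]$ by \eqref{trace}, we obtain
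\begin{equation}\label{jets}
\CL/[J,J]\cong(S/\fp^2)\ot\fg.
\end{equation}
In particular $j$ is surjective.

\begin{prp}\label{prp:nolift}
The composite $\wh\fg[\Gamma]\to\CL\to D$ does not lift to a homomorphism into $D^{(d)}$ for any finite $d$.
\end{prp}
\begin{proof}
Suppose it does. Each of the finitely many generators of $D^{(d)}$ lies in the image modulo $\ker(D^{(d)}\to D)$. Since $D=\varinjlim D^{(d)}$, we may increase $d$ so that $d\ge d_0$ and the lift is surjective.

We obtain a surjection $\wh\fg[\Gamma]\to\fg\ltimes E$ over $D$. It sends the central kernel of $\wh\fg[\Gamma]\to\CL$ into the space $K^\fg$ of invariants. Hence it induces a surjection $\CL\to\fg\ltimes(E/K^\fg)$. This maps $J$ into the abelian ideal $E/K^\fg$. By \eqref{jets}, it factors through a surjection
\[
(S/\fp^2)\ot\fg\longrightarrow\fg\ltimes(E/K^\fg)
\]
over $D$.

Thus the $\fg$-module $K/K^\fg$ is a quotient of $\ker\big((S/\fp^2)\ot\fg\to D\big)$, which is a direct sum of adjoint modules. By Lemma \ref{lem:nohom}, its quotient $K^+/(K^+)^\fg$ is zero. This contradicts Lemma \ref{lem:nontrivial}.
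\end{proof}

A homomorphism from a finitely presented algebra to $D=\varinjlim D^{(d)}$ lifts to some $D^{(d)}$. So Proposition \ref{prp:nolift} shows that (b) fails.

Finally, let $\Gamma$ act by diagram automorphisms, and suppose that (c) holds with generators of $\mathfrak i$ of heights between $-d$ and $d$. These generators vanish in $\CL^{(d)}$. The map $j$ is now graded, so Theorem \ref{main1} and functoriality give homomorphisms
\[
\wh\fg[\Gamma]\longrightarrow\wt\CM/\mathfrak i\longrightarrow\CL^{(d)}\longrightarrow D^{(d)}
\]
over $D$. This contradicts Proposition \ref{prp:nolift}. Hence (c) fails as well, and Theorem \ref{main4} is proved.\qed

\end{document}
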